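\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\def\RR{{\bf R}}
\def\KK{{\bf K}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill\hbox{\vrule height1.5ex width.5em}\medskip}

\begin{document}

\title{\Large\bf Conditional Gauge and Conditional Lifetimes for
Brownian Motion on Rough Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Brownian motion in $\RR^n$, $n\ge3$, the conditional gauge theorem is
known for all Kato class potentials on Lipschitz and, more generally, inner
uniform domains. We show that it is false on John domains, although these
are intrinsically ultracontractive. We then show that it holds on every
H\"older domain of order 0 when the Kato modulus of the potential satisfies
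a Dini condition. This condition is the exact threshold for $n\ge4$, and
it is sharp in the scale of powers of the logarithm for $n=3$. The same
method bounds conditional lifetimes in every planar open set by $2/j_0^2$
times the area, which is within nine percent of the best possible constant.
\end{abstract}

\section{Introduction}

Let $X$ be Brownian motion in $\RR^n$ with generator $\frac12\Delta$. Let
$D$ be a domain of finite volume $|D|$, with exit time $\tau_D$ and Green
function $G$, and put $\delta(z)={\rm dist}(z,\partial D)$. For a positive
superharmonic function $h$ on $D$ and a point $x$ with $h(x)<\infty$, we
write $E^x_h$ for the expectation of the $h$--conditioned process and $\zeta$
for its lifetime. When $h=G(\cdot,y)$ we write $E^x_y$.

\begin{defn}
Let $n\ge3$. The {\bf Kato modulus} of a Borel function $q$ is
\[
\kappa_q(r)=\sup_{x\in\RR^n}\int_{|x-y|<r}\frac{|q(y)|}{|x-y|^{n-2}}\,dy ,
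\]
and $q$ is in the {\bf Kato class} $\KK_n$ if $\kappa_q(0+)=0$.
\end{defn}

Put $e_q(t)=\exp(\int_0^tq(X_s)\,ds)$. The pair $(D,q)$ is {\it gaugeable}
if $E^x[e_q(\tau_D)]$ is bounded in $x$. We say that the {\it conditional
gauge theorem holds} for a gaugeable pair if there is $c>1$ with
\begin{equation}\label{cgt}
c^{-1}\le E^x_h[e_q(\zeta)]\le c\qquad\hbox{for all $h$ and $x$.}
\end{equation}
For $h=G(\cdot,y)$ this says that the Green functions of $\frac12\Delta+q$
and $\frac12\Delta$ are comparable.

After the work of Falkner \cite{Fa} and Zhao \cite{Zh} on smooth domains,
Cranston, Fabes and Zhao \cite{CFZ} proved (\ref{cgt}) for Kato potentials
on bounded Lipschitz domains by means of the 3G inequality. That inequality
was extended to inner uniform domains by Aikawa and Lundh \cite{AL}; see
\cite{GS} for a recent generalization. In the plane (\ref{cgt}) requires no
boundary regularity \cite{Mc,BB}. For $n\ge3$ the next classes of domains
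are the following.

\begin{defn}
Fix $x_0\in D$. We call $D$ a {\bf John domain} if there is $c>0$ such that
every $z\in D$ is joined to $x_0$ by a curve $\gamma$, parametrized by arc
length from $z$, with $\delta(\gamma(s))\ge cs$. Let
\[
k(z)=\inf_\gamma\int_\gamma\frac{ds}{\delta}
\]
be the quasi--hyperbolic distance from $x_0$ to $z$. We call $D$ a
{\bf H\"older domain of order 0} if $k\le C_1\log(1/\delta)+C_2$ on $D$.
\end{defn}

John domains are H\"older domains of order 0, and on the latter
$\frac12\Delta+q$ is intrinsically ultracontractive (Ba\~nuelos \cite{Ba}).
Chen and Song \cite{CS1} proved the same for symmetric stable processes and
deduced the conditional gauge theorem on Lipschitz domains. They closed by
observing that rougher domains require one more ingredient, the uniform
integrability of the functions $\rho_{x,y}|q|$, where
\[
\rho_{x,y}(z)=\frac{G(x,z)G(z,y)}{G(x,y)} .
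\]
For stable processes of index $\alpha<2$ this ingredient is available on all
John domains, because the 3G inequality holds on bounded $\kappa$--fat sets
\cite{KL}. For Brownian motion the question has, to our knowledg, remained
open. The 3G inequality is known to fail on some rough domains \cite{AL,Ha},
and one very narrow passage is enough to destroy it. This does not decide
the matter, since a Kato potential has little effect on a path that crosses
a single small passage.

Our first result shows that the answer is negative.

\begin{thm}\label{T1}
Let $n\ge3$. There are a John domain $D\subset\RR^n$ with $0\in\partial D$
and a function $q\ge0$ with $\kappa_q(r)\le C/\log(1/r)$ for $r\le1/2$ which
have the following properties. The pair $(D,\sigma q)$ is gaugeable for
small $\sigma>0$, but for every $\sigma>0$
\[
\lim_{y\to0}E^{x_0}_y[e_{\sigma q}(\zeta)]=\infty ,
\]
and there is a positive harmonic function $h$ with
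$E^{x_0}_h[e_{\sigma q}(\zeta)]=\infty$.
\end{thm}

The second result says what has to be added to the Kato condition. It makes
no assumption on the boundary beyond the distribution of $k$. Put
$m(s)=|\{z\in D:k(z)>s\}|$.

\begin{thm}\label{T2}
Let $D\subset\RR^n$, $n\ge3$, be a bounded domain, let $q\in\KK_n$, and let
$(D,q)$ be gaugeable. Then (\ref{cgt}) holds provided
\begin{equation}\label{test}
\int_0^\infty\kappa_q\big(m(s)^{1/n}\big)\,ds<\infty .
\end{equation}
In particular, it holds when $D$ is a H\"older domain of order 0 and
$\int_0^1\kappa_q(r)\,dr/r<\infty$.
\end{thm}

Thus on John domains, and also on H\"older domains of order 0, the condition
$\kappa_q(r)=O((\log1/r)^{-\gamma})$ guarantees the conditional gauge
theorem if and only if $\gamma>1$. From dimension four on, we obtain the
exact condition. Call $\kappa:(0,1]\to(0,\infty)$ a {\it modulus} if it is
nondecreasing, $\kappa(0+)=0$, and $\kappa(r)/r^2$ is nonincreasing.

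\begin{thm}\label{T3}
Let $n\ge4$ and let $\kappa$ be a modulus. The conditional gauge theorem
holds for all gaugeable pairs $(D,q)$ such that $D\subset\RR^n$ is a
H\"older domain of order 0 and $\kappa_q\le\kappa$ on $(0,1]$ if and only if
$\int_0^1\kappa(r)\,dr/r<\infty$.
\end{thm}

Dini type conditions of a different kind, involving pointwise bounds on the
potential, occur in the work of Ancona \cite{An}, Murata \cite{Mu} and
Aikawa \cite{Ai} on small perturbations. The hypothesis of Theorem \ref{T2}
involves only the Kato modulus, so $q$ may be singular anywhere in $D$.

Our method also applies to conditional lifetimes. Cranston and McConnell
\cite{CM} proved that $E^x_h[\zeta]\le C|D|$ in every planar domain; see
also \cite{Ch}. Griffin, McConnell and Verchota \cite{GMV} showed that the
best constant for simply connected domains is $1/\pi=0.3183\ldots$. Their
proof uses the Riemann map, and the best constant for general domains is not
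known. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel
function $J_0$.

\begin{thm}\label{T4}
For every open set $D\subset\RR^2$ of finite area and all $h$ and $x$,
\[
E^x_h[\zeta]\le\frac2{j_0^2}\,|D|=0.3458\ldots|D| .
\]
\end{thm}

The positive results come from one energy estimate, Theorem \ref{energy},
which holds in every domain and has no loss in its constant. The idea of
slicing the domain along level sets goes back to \cite{CM,Ch} and was
developed in \cite{AM}. The calculation with the geometric mean and the
ratio of two positive solutions is the one used by Devyver, Fraas and
Pinchover \cite{DFP} to construct optimal Hardy weights. For Theorem
\ref{T1} we build a John domain in which every route promised by the John
condition is so costly that the conditioned process prefers to squeeze
through an infinite sequence of ever narrower holes.

\section{Preliminaries}

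Potentials are set equal to zero off $D$. Constants $c,C$ may change from
line to line. For $f\ge0$ we have
\[
E^x_h\int_0^\zeta f(X_s)\,ds=\frac1{h(x)}\int_DG(x,z)f(z)h(z)\,dz ,
\]
which equals $\int\rho_{x,y}f$ when $h=G(\cdot,y)$. Every positive
superharmonic function is an increasing limit of Green potentials. Hence, by
Fubini's theorem,
\begin{equation}\label{toh}
E^x_h\int_0^\zeta f(X_s)\,ds\le\sup_{x'\ne y}\int_D\rho_{x',y}\,f
\qquad\hbox{for all $h$ and $x$.}
\end{equation}
In the rest of this section $n\ge3$.

\begin{lemma}\label{form}
There is $C=C(n)$ such that $\kappa_q(2r)\le C\kappa_q(r)$, and such that
\[
\int|q|\,g^2\le C\kappa_q(r)\int|\nabla g|^2
\]
whenever $g\in H^1(\RR^n)$ and $|\{g\ne0\}|\le r^n$.
\end{lemma}

\pf The integral of $|q|$ over a ball of radius $r$ is at most
$r^{n-2}\kappa_q(r)$. Covering a ball of radius $2r$ by such balls gives the
first claim.

Let $Q$ be a cube of side $2r$. Since $g$ vanishes on at least half of $Q$,
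\cite[Lemma 7.16]{GT} gives $|g|\le CI(1_Q|\nabla g|)$ a.e.\ on $Q$, where
$I$ is convolution with $|z|^{1-n}$. Regard $I$ as an operator from
$L^2(dz)$ to $L^2(1_Q|q|\,dz)$. Then $II^*$ has kernel $c|z-z'|^{2-n}$, so
Schur's test yields $\|I\|^2\le C\kappa_q(3\sqrt n\,r)\le C\kappa_q(r)$. Now
sum over a tiling of $\RR^n$ by such cubes. \qed

Put $B_x=B(x,\delta(x)/2)$. For $z\in D\setminus B_x$ we have
$|z-x|\ge\delta(z)/3$, so the gradient estimate for positive harmonic
functions gives
\begin{equation}\label{grad}
|\nabla_z\log G(x,z)|\le3n/\delta(z),\qquad z\in D\setminus B_x .
\end{equation}

\begin{lemma}\label{harnack}
For each $x\in D$ there is a number $a_x$ such that, with $C=C(n)$,
\[
|\log G(x,z)-a_x|\le C\Big(1+k(z)+\log^+\frac{\delta(x)}{|z-x|}\Big),
\qquad z\in D\setminus\{x\}.
\]
\end{lemma}

\pf On $\overline{B}_x$ the function $G(x,z)$ is comparable to
$|z-x|^{2-n}$. Let $\psi=\log G(x,\cdot)$ off $B_x$, and let
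$\psi=(2-n)\log\delta(x)$ on $B_x$. Then
$|\log G(x,z)-\psi(z)|\le C(1+\log^+(\delta(x)/|z-x|))$. Split a curve from
$x_0$ to $z$ at its first and last points in $\overline{B}_x$, if there are
any, and apply (\ref{grad}) to the initial and final pieces. This gives
$|\psi(z)-\psi(x_0)|\le C(1+k(z))$. Take $a_x=\psi(x_0)$. \qed

The counterexamples need a lower bound for $\rho_{x,y}$ in a passage that
the conditioned process is likely to use.

\begin{defn}
A ball $B(z,r)\subset D$ is an {\bf $M$--gate} if there is a function
$N\ge0$ on $D\cap B(z,3r)$ with $\int N^{1/M}\le Mr^n$ such that
$h\le N\,h(z)$ on $D\cap B(z,3r)$ for every positive harmonic function $h$
on $D\cap B(z,8r)$.
\end{defn}

\begin{lemma}\label{gate}
Let $B(z,r)$ be an $M$--gate and let $T$ be the hitting time of its closure.
There is $C=C(n,M)$ such that for $x,y\in D\setminus B(z,8r)$ and
$z'\in B(z,r/2)$,
\[
E^y[G(x,X_T);\,T<\tau_D]\le Cr^{n-2}\,G(x,z')\,G(z',y).
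\]
\end{lemma}

\pf Extend $u=G(x,\cdot)$ by zero. After a change on a polar subset of
$\partial D$, it is subharmonic off $x$. A nonnegative subharmonic function
satisfies the mean value inequality
$u(\xi)^p\le C_pr^{-n}\int_{B(\xi,r)}u^p$ for every $p>0$ (apply
\cite[Theorem 9.20]{GT} to mollifications). Taking $p=1/M$ gives
$u\le Cu(z)$ on $B(z,2r)$. The same holds for $v=G(y,\cdot)$.

Choose $\chi\in C_c^\infty(B(z,2r))$ with $\chi\ge0$, $\chi=1$ on $B(z,r)$
and $|\Delta\chi|\le Cr^{-2}$. By Dynkin's formula,
\[
P^y(T<\tau_D)\le E^y[\chi(X_{T\wedge\tau_D})]\le Cr^{-2}\int_{B(z,2r)}v
\le Cr^{n-2}v(z).
\]
The left side of the asserted inequality is therefore at most
$Cr^{n-2}u(z)v(z)$. Harnack's inequality lets us replace $z$ by $z'$. \qed

\section{An Energy Estimate}

In this section $n\ge2$ and $D$ is any domain of finite volume. Fix
$x\ne y$ in $D$ and put
\[
u=G(x,\cdot),\qquad v=G(y,\cdot),\qquad w=\sqrt{\rho_{x,y}},\qquad
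t=\frac12\log\frac vu .
\]
Note that $t$ tends to $-\infty$ at $x$ and to $+\infty$ at $y$.

\begin{thm}\label{energy}
If $f$ is a compactly supported Lipschitz function on $\RR$, then
$wf(t)\in H^1_0(D)$ and
\[
\int_D|\nabla(wf(t))|^2\le\int_{\RR}\big(f(s)^2+f'(s)^2\big)\,ds .
\]
\end{thm}

\pf Suppose first that $f$ is smooth and that $D$ is bounded and smooth. By
Hopf's lemma, $u/\delta$ and $v/\delta$ extend to smooth positive functions
near $\partial D$. So, away from $x$ and $y$, the functions $w$ and $t$ are
smooth up to the boundary, and $w=0$ on $\partial D$. The functions
$we^{t}$ and $we^{-t}$ are constant multiples of $v$ and $u$, hence
harmonic. Adding and subtracting the resulting equations gives
\begin{equation}\label{pde}
\Delta w=-|\nabla t|^2w,\qquad{\rm div}(w^2\nabla t)=0 .
\end{equation}
The vector field
\[
w^2\nabla t=\frac{u\nabla v-v\nabla u}{2G(x,y)}
\]
vanishes on $\partial D$. Since $-\frac12\Delta v$ is the unit mass at $y$,
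its flux into a small ball around $y$ equals $u(y)/G(x,y)=1$.

Let $\phi\in C_c(\RR)$ and $\Phi(s)=\int_{-\infty}^s\phi$. Then $\Phi(t)$ is
zero near $x$ and equals $\int\phi$ near $y$. Applying the divergence
theorem to $\Phi(t)w^2\nabla t$ we get
\begin{equation}\label{coarea}
\int_D\phi(t)\,w^2|\nabla t|^2=\int_\RR\phi(s)\,ds .
\end{equation}
The function $F=f(t)$ vanishes near $x$ and $y$. Integration by parts and
(\ref{pde}) give
\[
\int_D|\nabla(wF)|^2=\int_D\big(w^2|\nabla F|^2-F^2w\Delta w\big)
=\int_D\big(f'(t)^2+f(t)^2\big)\,w^2|\nabla t|^2 ,
\]
so by (\ref{coarea}) the assertion holds with equality.

In general, exhaust $D$ by bounded smooth domains $D_i$ containing $x$ and
$y$, and let $f_i$ be smooth functions converging to $f$ uniformly and in
$H^1(\RR)$. The Green functions of $D_i$ increase to $G$, so the functions
$w_if_i(t_i)$, extended by zero, converge pointwise to $wf(t)$ on
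$D\setminus\{x,y\}$. They are bounded in $H_0^1(D)$ by the first part and
Poincar\'e's inequality. Weak lower semicontinuity finishes the proof. \qed

Take $f(s)=\sqrt{2/\pi}\,\cos s$ for $|s|\le\pi/2$ and $f(s)=0$ otherwise,
so that $\int f^2=\int f'^2=1$. For $a\in\RR$ put $g_a=wf(t-a)$ and
$S_a=\{z\in D:|t(z)-a|<\pi/2\}$. By Theorem \ref{energy}, $g_a\in H_0^1(D)$
and
\begin{equation}\label{windows}
\rho_{x,y}=\int_\RR g_a^2\,da,\qquad\int_D|\nabla g_a|^2\le2,\qquad
\{g_a\ne0\}=S_a .
\end{equation}

\section{Conditional Lifetimes}

\noindent{\bf Proof of Theorem \ref{T4}.} Replacing $D$ by the component
containing $x$, we may assume that $D$ is connected. The Faber--Krahn
inequality and (\ref{windows}) give
\[
\int_Dg_a^2\le\frac{|S_a|}{\pi j_0^2}\int_D|\nabla g_a|^2
\le\frac{2|S_a|}{\pi j_0^2}.
\]
A point of $D\setminus\{x,y\}$ belongs to $S_a$ exactly when $a$ lies in an
interval of length $\pi$, so $\int|S_a|\,da=\pi|D|$. Consequently
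\[
\int_D\rho_{x,y}=\int_\RR\int_Dg_a^2\,dz\,da\le\frac2{j_0^2}\,|D| ,
\]
and (\ref{toh}) with $f=1$ completes the proof. \qed

The Faber--Krahn inequality is used here as in Pleijel's nodal domain
theorem. For a long strip the sets $S_a$ are squares, and the gap between
$2/j_0^2$ and $1/\pi$ is exactly the gap between the first eigenvalues of a
square and a disc of equal area.

\section{Conditional Gauge Theorem}

In this section $D$ is a bounded domain in $\RR^n$, $n\ge3$.

\begin{prop}\label{mainbound}
There is $C=C(D,x_0)$ such that for every Borel function $q$,
\[
\sup_{x\ne y}\int_D\rho_{x,y}|q|\le C\Big(\kappa_q\big(|D|^{1/n}\big)
+\int_0^\infty\kappa_q\big(m(s)^{1/n}\big)\,ds\Big).
\]
\end{prop}

\pf Fix $x\ne y$. By (\ref{windows}) and Lemma \ref{form},
\begin{equation}\label{slabs}
\int_D\rho_{x,y}|q|\le C\int_\RR\kappa_q\big(|S_a|^{1/n}\big)\,da .
\end{equation}
By Lemma \ref{harnack} there are a number $a_0$, depending on $x$ and $y$,
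and a constant $C_1=C_1(n)$ such that
\[
|t(z)-a_0|\le C_1\Big(1+k(z)+\log^+\frac{\delta(x)}{|z-x|}
+\log^+\frac{\delta(y)}{|z-y|}\Big).
\]
Suppose $|a-a_0|=\pi/2+C_1(1+3s)$ with $s>0$. At every point of $S_a$, one
of the last three terms in the parentheses exceeds $s$. Hence
\[
|S_a|\le m(s)+Ce^{-ns}.
\]
Next, $k(z)\ge\log(\delta(x_0)/\delta(z))$. Choose $z$ with
$\delta(z)=\frac12\delta(x_0)e^{-s}$. Then $k>s$ on $B_z$, so
$m(s)\ge ce^{-ns}$. It follows that $|S_a|\le Cm(s)$. The remaining values
of $a$ fill an interval of length $\pi+2C_1$, and for them we use
$|S_a|\le|D|$. Insert these bounds in (\ref{slabs}) and use the doubling
property of $\kappa_q$. \qed

We pass from this bound to (\ref{cgt}) by splitting the potential, as in
\cite{CS1,CS2}.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} By (\ref{test}) and Proposition
\ref{mainbound}, the number $\Lambda=\sup_{x\ne y}\int\rho_{x,y}|q|$ is
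finite. Jensen's inequality and (\ref{toh}) give
$E^x_h[e_q(\zeta)]\ge e^{-\Lambda}$.

For the upper bound, let $u_q(s,x,y)$ be the kernel of the Feynman--Kac
semigroup on $D$, and let
\[
G_q(x,y)=\int_0^\infty u_q(s,x,y)\,ds=G(x,y)\,E^x_y[e_q(\zeta)] .
\]
For $s\le1$, $u_q$ has a Gaussian upper bound \cite[Section B.7]{Si}. Since
$(D,q)$ is gaugeable, the top eigenvalue of $\frac12\Delta+q$ is negative
\cite[Theorem 4.19]{CZ}, and so $u_q\le Ce^{-cs}$ for $s\ge1$. Thus
$G_q(x,y)\le C|x-y|^{2-n}$. In particular, for each compact $K\subset D$,
\begin{equation}\label{local}
G_q\le C_K\,G\qquad\hbox{on }K\times K .
\end{equation}

Write $q=q_1+q_2$ with $q_1=q1_K$. For all $r,\varepsilon>0$,
\[
\kappa_{q_2}(r)\le\kappa_q(\varepsilon)
+\varepsilon^{2-n}\int_{D\setminus K}|q| .
\]
Hence $\kappa_{q_2}\to0$ pointwise as $K\uparrow D$, while
$\kappa_{q_2}\le\kappa_q$. By (\ref{test}), dominated convergence and
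Proposition \ref{mainbound}, we can fix $K$ so that
$\sup_{x\ne y}\int\rho_{x,y}|q_2|\le1/2$. Khas'minskii's lemma for the
conditioned processes then gives $G_{q_2}\le2G$.

Write $A|q_1|B$ for the kernel $\int A(x,z)|q_1(z)|B(z,y)\,dz$. The two
forms of Duhamel's formula yield
\[
G_q\le2G+2\,G_q|q_1|G,\qquad G_q\le2G+2\,G|q_1|G_q .
\]
Substituting the second inequality into the first,
\[
G_q\le2G+4\,G|q_1|G+4\,G|q_1|G_q|q_1|G .
\]
By the definition of $\Lambda$ we have $G|q_1|G\le\Lambda G$. Together with
(\ref{local}), this shows that $G_q\le C_2G$ with
$C_2=2+4\Lambda+4C_K\Lambda^2$. Finally,
$e_q(\zeta)\le1+\int_0^\zeta e_q(s)|q(X_s)|\,ds$, so by (\ref{toh})
\[
E^x_h[e_q(\zeta)]\le1+\frac1{h(x)}\int_DG_q(x,z)|q(z)|h(z)\,dz
\le1+C_2\Lambda .
\]

A H\"older domain of order 0 is bounded and satisfies
$\int_De^{\varepsilon k}<\infty$ for some $\varepsilon>0$ (Smith and
Stegenga \cite{SS}). Thus $m(s)\le Ce^{-\varepsilon s}$, and (\ref{test})
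follows from the Dini condition by a change of variable. \qed

\section{Failure of the Conditional Gauge Theorem}

\subsection*{A John domain}

Let $n\ge3$, let $e$ be the last coordinate vector, and let $R_i=2^{-i}$.
Consider the shells $A_i=\{R_{i+1}<|z|<R_i\}$, $i\ge0$, and their open upper
and lower halves $A_i^\pm=A_i\cap\{\pm z_n>0\}$. Define
\[
\ell_j=7+\lceil\log_2(j+1)\rceil,\qquad s_0=0,\qquad s_{j+1}=s_j+\ell_j
\qquad(j\ge0),
\]
\[
z_j=R_{s_j}e,\qquad r_j=2^{-\ell_{j-1}}R_{s_j}\qquad(j\ge1).
\]
Then $s_j/j$ is nondecreasing, $s_j\le Cj\log(j+1)$, and
\begin{equation}\label{sizes}
\sum_{j\ge1}\frac1{s_j}=\infty,\qquad
\frac{r_j}{R_{s_j}}\le\frac1{128j},\qquad\log_2\frac1{r_j}\le2s_j .
\end{equation}
Let $\eta\in(0,1/8]$ be a constant to be fixed in (\ref{eta}). We obtain $D$
from $\{0<|z|<1\}$ by removing three families of walls:
\begin{description}
\item{(a)} the sets $\overline{A}_i\cap\{z_n=0\}$, for
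$i\notin\{s_0,s_1,\ldots\}$;
\item{(b)} the lower hemispheres $\{|z|=R_i,\ z_n\le0\}$, $i\ge1$, each with
the hole $B(-R_ie,\eta R_i)$ left open;
\item{(c)} the upper hemispheres $\{|z|=R_{s_j},\ z_n\ge0\}$, $j\ge1$, each
with the hole $B(z_j,r_j)$ left open.
\end{description}
In the lower half of the ball a path meets a hole of fixed relative size at
every scale. In the upper half it meets much smaller holes, but only rarely.
The two halves communicate through the shells $A_{s_j}$, which lie entirely
in $D$. Let $\Gamma_j$ be the sphere $\{|z|=\frac34R_{s_j}\}$, on which
$\delta(z)=|z|/3$, and let $x_0=-\frac34e$.

\begin{lemma}\label{john}
$D$ is a John domain. The balls $B(z_j,r_j)$ are $M$--gates with $M=M(n)$.
\end{lemma}

\pf The half shells $A_i^\pm$ are contained in $D$ and are all similar to
one bounded Lipschitz domain. So a point of $A_i^\pm$ is joined to
$\pm\frac34R_ie$ by a John curve in $A_i^\pm$, with a constant independent
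of $i$. From $-\frac34R_ie$ we continue along the negative axis to $x_0$.
From $\frac34R_ie$, where $s_j\le i<s_{j+1}$, we follow the positive axis to
$\Gamma_j$, go around $\Gamma_j$ to the negative axis, and continue to
$x_0$. At each point $z$ of these continuations, $\delta(z)\ge c\eta|z|$ and
the length travelled is at most $C|z|$. Any other point $z\in D$ is within
distance $\delta(z)/10$ of a half shell, and we start with a segment leading
there. Hence $D$ is a John domain.

The only wall that meets $B(z_j,8r_j)$ lies on the sphere $\{|z|=R_{s_j}\}$.
Let $\xi\in B(z_j,3r_j)$ be at distance $d>0$ from this sphere. Move $\xi$
radially until its distance from the sphere is at least $r_j/2$. Then,
keeping at least this distance, move it within $B(z_j,5r_j)$ to one of the
points $z_j\pm\frac12r_je$, and from there to $z_j$. Harnack's inequality
along this path gives $h(\xi)\le C(r_j/d)^Ch(z_j)$, with $C=C(n)$, for every
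positive harmonic function $h$ on $D\cap B(z_j,8r_j)$. Since
$\int_{B(z_j,3r_j)}(r_j/d)^{1/2}\le Cr_j^n$, the second claim follows. \qed

The next lemma says that the conditioned process uses each of the small
holes with probability bounded below.

\begin{lemma}\label{forced}
For a suitable $\eta=\eta(n)$ there is $c>0$ such that for $j\ge2$,
$x\in A_0$ and $y\in D$ with $|y|<R_{s_j}/2$,
\[
\rho_{x,y}\ge c\,r_j^{2-n}\qquad\hbox{on }B(z_j,r_j/2).
\]
\end{lemma}

\pf Let $u=G(x,\cdot)$ and $\ell=\ell_{j-1}$. On the segment of the positive
axis between $\Gamma_j$ and $\Gamma_{j-1}$ we have
$\delta(z)\ge c\min(|z|,\,r_j+|z-z_j|)$, with $c$ independent of $\eta$. The
integral of $1/\delta$ along this segment is therefore at most
$C(\ell+\log(R_{s_j}/r_j))\le C\ell$. Applying (\ref{grad}) on the segment
and on the two spheres, we obtain
\begin{equation}\label{upperroute}
\sup_{\Gamma_{j-1}}u\le C_0^{\,\ell}\,\inf_{\Gamma_j}u ,
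\end{equation}
where $C_0=C_0(n)\ge1$ does not depend on $\eta$. We now fix
\begin{equation}\label{eta}
\eta=\frac1{8C_0}.
\end{equation}

Let $T$ be the hitting time of $\overline{B(z_j,r_j)}$, and let $S$ be the
hitting time of $\Gamma_{j-1}$. Consider a path that starts on $\Gamma_j$
and satisfies $S<T\wedge\tau_D$. Before time $S$ it can meet the sphere
$\{|z|=R_{s_j}\}$ only in the lower hole. The walls (a) separate the upper
and lower halves of the region $\{R_{s_j}\le|z|\le R_{s_{j-1}+1}\}$. Hence,
for each of the $\ell$ indices $i=s_j,\ s_j-1,\ldots,s_{j-1}+1$, the path
lies in $B(-R_ie,\eta R_i)$ when it first reaches the radius $R_i$. Brownian
motion started in $\{|z|\le\frac34R_i\}$ hits this ball with probability at
most $(4\eta)^{n-2}\le4\eta$. By the strong Markov property,
\begin{equation}\label{lowerroute}
P^z(S<T\wedge\tau_D)\le(4\eta)^\ell,\qquad z\in\Gamma_j .
\end{equation}

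Let $p$ be the probability that $X$, started at $y$, hits $\Gamma_j$ before
$\tau_D$. It must do so before time $S\wedge T$, and $\Gamma_{j-1}$
separates $y$ from $x$. So by (\ref{lowerroute}),
\[
u(y)=E^y[u(X_{S\wedge T});\,S\wedge T<\tau_D]
\le E^y[u(X_T);\,T<\tau_D]+p\,(4\eta)^\ell\sup_{\Gamma_{j-1}}u .
\]
We also have $u(y)\ge p\inf_{\Gamma_j}u$. By (\ref{upperroute}) and
(\ref{eta}), the last term above is at most $2^{-\ell}u(y)$. Therefore
\[
G(x,y)\le2\,E^y[G(x,X_T);\,T<\tau_D],
\]
and the result follows from Lemmas \ref{gate} and \ref{john}. \qed

\noindent{\bf Proof of Theorem \ref{T1}.} Let
\[
q=\sum_{j\ge2}\frac1{s_jr_j^2}\,1_{B(z_j,r_j/2)} .
\]
We first estimate $\kappa_q(r)$ for $r\le1/2$. Fix $\xi\in\RR^n$, and let
$I_j$ be the contribution of the $j$th term to
$\int_{B(\xi,r)}q(z)|\xi-z|^{2-n}dz$. The balls $B(z_j,R_{s_j}/4)$ are
disjoint, so at most one of them contains $\xi$. For that index,
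(\ref{sizes}) gives
\[
I_j\le\frac C{s_j}\min\Big(1,\frac{r^2}{r_j^2}\Big)
\le\frac{C\min(1,r^2/r_j^2)}{\log(1/r_j)}\le\frac C{\log(1/r)} ,
\]
because $r^2\log(1/r)$ is increasing on $(0,1/2]$. For every other index,
$\xi$ is at distance at least $R_{s_j}/8$ from $B(z_j,r_j/2)$. So $I_j=0$
unless $R_{s_j}\le8r$, and in any case
\[
I_j\le\frac C{s_j}\Big(\frac{r_j}{R_{s_j}}\Big)^{n-2}\le\frac C{js_j}.
\]
Let $J\ge2$ be the first index with $R_{s_J}\le8r$. As $s_j/j$ is
nondecreasing,
\[
\sum_{j\ge J}\frac1{js_j}\le\frac J{s_J}\sum_{j\ge J}\frac1{j^2}
\le\frac2{s_J}\le\frac C{\log(1/r)} .
\]
Thus $\kappa_q(r)\le C/\log(1/r)$. In particular
$\sup_x\int G(x,z)q(z)\,dz<\infty$, and $(D,\sigma q)$ is gaugeable for
small $\sigma$ by Khas'minskii's lemma.

Put $\omega(y)=\sum1/s_j$, the sum being over $j\ge2$ with $R_{s_j}>2|y|$.
By (\ref{sizes}), $\omega(y)\to\infty$ as $y\to0$. Lemma \ref{forced} and
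Jensen's inequality give
\begin{equation}\label{blowup}
E^x_y[e_{\sigma q}(\zeta)]\ge\exp\Big(\sigma\int_D\rho_{x,y}\,q\Big)
\ge e^{c\sigma\omega(y)},\qquad x\in A_0 ,
\end{equation}
which proves the first assertion.

By Harnack's inequality, $G(\cdot,y)/G(x_0,y)$ converges locally uniformly
along some sequence $y\to0$ to a positive harmonic function $h$ with
$h(x_0)=1$. Passing to the limit in Lemma \ref{forced} gives
$G(x_0,z)h(z)\ge cr_j^{2-n}$ on $B(z_j,r_j/2)$ for every $j\ge2$. Hence
\[
E^{x_0}_h\int_0^\zeta q(X_s)\,ds\ge c\sum_{j\ge2}\frac1{s_j}=\infty ,
\]
and so $E^{x_0}_h[e_{\sigma q}(\zeta)]=\infty$. \qed

The comparability of ground states, which follows from the conditional gauge
theorem in \cite{Ba,CS1}, fails as well.

\begin{corollary}
Let $D$ and $q$ be as above, and let $(D,\sigma q)$ be gaugeable with
$\sigma>0$. Let $\varphi_0$ and $\varphi$ be the ground states of
$\frac12\Delta$ and $\frac12\Delta+\sigma q$ on $D$. Then
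$\varphi(y)/\varphi_0(y)\to\infty$ as $y\to0$.
\end{corollary}

\pf We have $\varphi(y)=\lambda\int G_{\sigma q}(x,y)\varphi(x)\,dx$ for
some $\lambda>0$. Restrict the integral to $B_{x_0}$. Then (\ref{blowup})
and Harnack's inequality give
$\varphi(y)\ge ce^{c\sigma\omega(y)}G(x_0,y)$ for $y$ near $0$. Since
$\frac12\Delta$ is intrinsically ultracontractive on $D$ \cite{Ba}, its heat
kernel at times in $[1,2]$ is at least $c\varphi_0(x)\varphi_0(y)$
\cite[Theorem 3.2]{DS}. Hence $G(x_0,y)\ge c\varphi_0(y)$. \qed

\subsection*{Necessity of the Dini condition}

\noindent{\bf Proof of Theorem \ref{T3}.} Sufficiency is part of Theorem
\ref{T2}. Suppose that $\int_0^1\kappa(r)\,dr/r=\infty$. For $i\ge6$ put
$r_i=2^{-2^i}$, $L_i=2^ir_i$ and $b_i=\sum_{l\ge i}L_l$. Since
$\int_{r_{i+1}}^{r_i}\kappa(r)\,dr/r\le2^i\kappa(r_i)$, we have
\begin{equation}\label{diverge}
\sum_i2^i\kappa(r_i)=\infty .
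\end{equation}
Write $z=(z_1,z')\in\RR\times\RR^{n-1}$, and consider the tubes
\[
U_i=\{b_{i+1}<z_1\le b_i,\ |z'|<r_i\}.
\]
Let $D$ be the interior of $\bigcup_{i\ge6}U_i$, and let $x_0$ be the center
of $U_6$.

Following the axis through $U_l$ and into $U_{l+1}$ costs a
quasi--hyperbolic length of at most
$C(L_l/r_l+\log(r_l/r_{l+1}))\le C2^l$. Reaching a point $z\in U_i$ from the
axis costs at most $C(1+\log(r_i/\delta(z)))$. As $2^i=\log_2(1/r_i)$ and
$\delta(z)\le r_i$, we get $k(z)\le C\log(1/\delta(z))$. So $D$ is a
H\"older domain of order 0.

For $i\ge7$, let $Z_i$ be a set of $2^{i-1}$ points, spaced $r_i$ apart, on
the middle half of the axis of $U_i$. Define
\[
q=\sum_{i\ge7}\frac{\kappa(r_i)}{r_i^2}\sum_{z\in Z_i}1_{B(z,r_i/2)} .
\]
Fix $\xi\in\RR^n$ and $r\le1$, and let $I_i$ be the contribution of the
$i$th term to $\int_{B(\xi,r)}q(z)|\xi-z|^{2-n}dz$. Since $n\ge4$, the
series $\sum l^{2-n}$ converges, and therefore
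\[
I_i\le C\kappa(r_i)\min(1,r^2/r_i^2)\le C\kappa(r),
\]
by the two monotonicity properties of $\kappa$. We use this bound for the
index $i$, if any, with $b_{i+1}<\xi_1\le b_i$. For every other index, $\xi$
is at distance at least $L_i/8\ge r_i$ from the balls in question. So either
$I_i=0$, or $r\ge r_i$ and
\[
I_i\le C\kappa(r_i)\,2^i\,(r_i/L_i)^{n-2}\le C\,2^{-i}\kappa(r).
\]
Thus $\kappa_q\le C\kappa$. For small $\sigma>0$ we have
$\kappa_{\sigma q}\le\kappa$, and $(D,\sigma q)$ is gaugeable.

Let $z\in Z_i$. Inside $B(z,8r_i)$ the domain coincides with a circular
cylinder. Harnack's inequality along a segment to the axis shows that
$B(z,r_i)$ is an $M$--gate with $M=M(n)$; one takes
$N=C(r_i/\delta)^C$. If $y\in D$ and $y_1<b_{i+1}$, the closure of this ball
separates $y$ from $x_0$. The left side in Lemma \ref{gate} then equals
$G(x_0,y)$, and so $\rho_{x_0,y}\ge cr_i^{2-n}$ on $B(z,r_i/2)$. Therefore
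\[
\int_D\rho_{x_0,y}\,q\ge c\sum_{i\ge7:\ b_{i+1}>y_1}2^i\kappa(r_i),
\]
which tends to infinity as $y_1\to0$, by (\ref{diverge}). By Jensen's
inequality, (\ref{cgt}) fails for $(D,\sigma q)$. \qed

\noindent{\bf Remark.} Two questions are left open. We have not found the
exact integral test for the class of John domains, or for H\"older domains
of order 0 in $\RR^3$; Theorems \ref{T1} and \ref{T2} locate it only in the
scale of powers of the logarithm. We also do not know whether $2/j_0^2$ in
Theorem \ref{T4} can be replaced by $1/\pi$.

\end{document}
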